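\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bfU}{\bm{U}}
\newcommand{\bfX}{\bm{X}}
\newcommand{\bfY}{\bm{Y}}
\newcommand{\bfZ}{\bm{Z}}
\newcommand{\bfeta}{\bm{\eta}}
\newcommand{\barE}{\bar E^-[0,1]}

\begin{document}

\title[Sojourn Times and the Fragility Index: A Short Proof]{A Short Proof of the Limit Theorem for\\ Sojourn Times and the Fragility Index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We revisit a theorem of Falk and Hofmann on a continuous process $(Y_t)_{t\in[0,1]}$ whose copula process is attracted to a max-stable process with generator constant $m$. Given an exceedance, the mean time spent above an increasing threshold tends to $1/m$. So does the normalized fragility index of $(Y_{i/n})_{1\le i\le n}$, in whichever order $n$ and the threshold increase.

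We derive this theorem directly from the definitions. One observation on open sets gives both limits in $n$, and one pair of inequalities gives all limits in the threshold. Neither convergence of Riemann sums nor $D$-norm expansions of copulas are needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a stochastic process $\bfY=(Y_t)_{t\in[0,1]}$ in $C[0,1]$ such that every $Y_t$ has the same continuous distribution function (df) $F$, with upper endpoint $\omega(F):=\sup\set{x:\,F(x)<1}$. For a threshold $s<\omega(F)$, its \textit{sojourn time} and the discrete counterpart are
\[
S(s):=\int_0^1 1(Y_t>s)\,dt,\qquad S_n(s):=\frac1n\sum_{i=1}^n 1(Y_{i/n}>s).
\]
The classical theory of sojourn times is presented by Berman \cite{berm92}. Their link with the probability of an exceedance underlies the clumping heuristic of Aldous \cite{ald89}; see Bisewski et al.\ \cite{bihs21} for exact formulas.

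The \textit{fragility index} (FI) of $(Y_{i/n})_{1\le i\le n}$ at level $s$ is
\[
FI_n(s):=E\bigl(nS_n(s)\mid S_n(s)>0\bigr).
\]
Geluk et al.\ \cite{gelhv07} proposed its limit in $s$ as a measure of how many components of a system fail together. Falk and Tichy \cite{falt12,falt11} computed this limit for random vectors whose copula lies in a max-domain of attraction.

Falk and Hofmann \cite[Theorem 3.2]{falh12} showed that, under a domain of attraction condition, both iterated limits of $FI_n(s)/n$ agree with the limit of $E(S(s)\mid S(s)>0)$. Their proof, the only one known to us, treats the grid and the interval by different means. It regards $S_n(s)$ as a Riemann sum for $S(s)$, passes to convergence in distribution, and handles the atom at zero in a separate lemma. The limits in $s$ come from two results proved elsewhere: the $D$-norm expansion of a multivariate copula by Aulbach et al.\ \cite{aulbf12}, and its functional counterpart in \cite{aulfh13}. A further limit is then computed for the generator of the max-stable process.

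We dispense with these steps by treating the interval as the case $n=\infty$ of the grid. The mean of $S_n(s)$ does not depend on $n$, so the values of $S_n(s)$ and $S(s)$ never have to be compared. It suffices to know that a nonempty open set meets every sufficiently fine grid. Applied to $\bfY$, this gives one of the two limits in $n$; applied to the max-stable process, it gives the other. The limit in $s$ is taken once, for all $n\le\infty$, by enclosing $1-F(s)$ between the reciprocals of two consecutive integers.

The starting point is not new. The ratio formula \eqref{eqn:ratio} below is used for finite $n$ in \cite{falt11} and in both cases in \cite{falh12}; see also the book by Falk \cite{falk19} for generalized Pareto processes. Taking logarithms and passing from an integer to a real parameter are textbook devices in univariate extreme value theory \cite[Theorem 1.5.1]{lelr83}, \cite[Section 1.1]{dehaf06}. Our contribution is an arrangement in which these elementary facts suffice. None of the cited results is assumed in the proof.

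Section \ref{sec:definitions} fixes the terms that occur in the theorem. Section \ref{sec:main} contains the whole proof, followed by the version for tail continuous processes \cite[Theorem 3.5]{falh12}. The last two sections are supplements. In Section \ref{sec:joint} we show that the two limits may also be taken simultaneously, and in Section \ref{sec:norming} that the usual normalization of a copula process cannot be replaced by an arbitrary one.

As in \cite{falh12}, processes are printed in bold face, and inequalities between functions hold pointwise. The indicator function of a set $T$ is written $1_T$.

\section{Definitions and Notation}\label{sec:definitions}

\subsection{Max-stable Processes and the Generator Constant}

A \textit{standard max-stable process} (MSP) is a max-stable process $\bfeta$ in $C[0,1]$ with margins $P(\eta_t\le x)=e^x$, $x\le0$. A \textit{generator} of $\bfeta$ is a continuous process $\bfZ\ge0$ with $E(Z_t)=1$ for all $t$ and $m:=E(\max_t Z_t)<\infty$, such that
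\[
P\Bigl(\max_{t\in K_j}\eta_t\le x_j,\ 1\le j\le d\Bigr)=\exp\Bigl(-E\Bigl(\max_{1\le j\le d}\abs{x_j}\max_{t\in K_j}Z_t\Bigr)\Bigr)
\]
for compact sets $K_j\subset[0,1]$ and $x_j\le0$. This representation goes back to Gin\'e et al.\ \cite{ginhv90}, and $m$ is called the \textit{generator constant}. We quote it only to say what $m$ is: the choice $d=1$, $K_1=[0,1]$, $x_1=-1$ gives
\begin{equation}\label{eqn:m}
P(\bfeta\le-1)=e^{-m}.
\end{equation}

\subsection{Functional Domain of Attraction for Copula Processes}

The \textit{copula process} of $\bfY$ is $\bfU:=(F(Y_t))_{t\in[0,1]}$. Let $\barE$ consist of the bounded functions $f\le0$ on $[0,1]$ with at most finitely many discontinuities. The copula process is in the \textit{functional domain of attraction} of $\bfeta$ if
\begin{equation}\label{eqn:doa}
\lim_{k\to\infty}P\bigl(k(\bfU-1)\le f\bigr)^k=P(\bfeta\le f),\qquad f\in\barE.
\end{equation}
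This is the notion of \cite{aulfh13}, with the norming constants $a_k=1/k$, $b_k=1$ that are used for copula processes in \cite[Section 2.3]{falh12} and in \cite[Theorem 2.1]{aulfhz15}.

\section{Mean Sojourn Time and the Fragility Index}\label{sec:main}

Put $T_n:=\set{1/n,2/n,\dots,1}$ for $n\in\N$, and put $T_\infty:=[0,1]$, $S_\infty(s):=S(s)$. If $\mu_n$ denotes the uniform distribution on $T_n$, then
\[
S_n(s)=\mu_n\set{t:\,Y_t>s},\qquad 1\le n\le\infty,
\]
and $FI_n(s)/n=E(S_n(s)\mid S_n(s)>0)$ for finite $n$. For any process $\bfX$ in $C[0,1]$ and $x\in\R$ we write
\[
p_n(\bfX,x):=P\Bigl(\max_{t\in T_n}X_t>x\Bigr),\qquad 1\le n\le\infty.
\]

\begin{theorem}[{Falk and Hofmann \cite[Theorem 3.2]{falh12}}]\label{thm:main}
Assume that $\bfY$ has continuous paths, that all its margins have the same continuous df $F$, and that its copula process $\bfU$ satisfies \eqref{eqn:doa} for a standard MSP $\bfeta$ with generator constant $m$. Then
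\[
\lim_{n\to\infty}\lim_{s\nearrow\omega(F)}\frac{FI_n(s)}n
=\lim_{s\nearrow\omega(F)}\lim_{n\to\infty}\frac{FI_n(s)}n
=\lim_{s\nearrow\omega(F)}E(S(s)\mid S(s)>0)=\frac1m.
\]
\end{theorem}

\begin{proof}
\textit{The grid.} For continuous $\bfX$ the set $\set{t:\,X_t>x}$ is open in $[0,1]$. Unless it is empty, it therefore has positive length and meets $T_n$ for all large $n$. By the first property, $S_n(s)>0$ is equivalent to $\max_{t\in T_n}Y_t>s$ also for $n=\infty$. As $E(S_n(s))=1-F(s)>0$ by Fubini's theorem,
\begin{equation}\label{eqn:ratio}
E(S_n(s)\mid S_n(s)>0)=\frac{1-F(s)}{p_n(\bfY,s)},\qquad 1\le n\le\infty.
\end{equation}
By the second property and dominated convergence,
\begin{equation}\label{eqn:grid}
\lim_{n\to\infty}p_n(\bfX,x)=p_\infty(\bfX,x).
\end{equation}

\textit{The threshold.} Fix $n\le\infty$ and define $m_n$ by $e^{-m_n}=1-p_n(\bfeta,-1)$. Since $\set1\subset T_n\subset T_\infty$, equation \eqref{eqn:m} gives $1\le m_n\le m_\infty=m$. With $q_k:=p_n(\bfU,1-1/k)$, condition \eqref{eqn:doa} for $f=-1_{T_n}$ reads $(1-q_k)^k\to e^{-m_n}$. Taking logarithms, we find $q_k\to0$ and then $kq_k\to m_n$.

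For $0<F(s)<1$ choose $k\in\N$ with $1-1/k<F(s)\le1-1/(k+1)$. Because $F$ is nondecreasing,
\[
U_t>1-\frac1{k+1}\quad\Longrightarrow\quad Y_t>s\quad\Longrightarrow\quad U_t>1-\frac1k,
\]
and hence
\begin{equation}\label{eqn:sandwich}
k\,q_{k+1}\le\frac{p_n(\bfY,s)}{1-F(s)}\le(k+1)\,q_k.
\end{equation}
If $s\nearrow\omega(F)$, then $F(s)\to1$, so $k\to\infty$ and both bounds tend to $m_n$. Thus, by \eqref{eqn:ratio},
\begin{equation}\label{eqn:threshold}
\lim_{s\nearrow\omega(F)}E(S_n(s)\mid S_n(s)>0)=\frac1{m_n},\qquad 1\le n\le\infty.
\end{equation}

\textit{The three limits.} The third limit is \eqref{eqn:threshold} for $n=\infty$. The second equals the third, since $FI_n(s)/n\to E(S(s)\mid S(s)>0)$ by \eqref{eqn:ratio} and \eqref{eqn:grid} with $\bfX=\bfY$. The first is $\lim_{n\to\infty}1/m_n$ by \eqref{eqn:threshold}, and this is $1/m$ by \eqref{eqn:grid} with $\bfX=\bfeta$.
\end{proof}

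\begin{rem}\label{rem:used}
Max-stability was not used. Of $\bfeta$ we needed only the continuity of its paths, its margins, and equation \eqref{eqn:m} with a finite $m$. The continuity of $F$ served only to ensure that $F(s)\to1$ as $s\nearrow\omega(F)$.
\end{rem}

Falk and Hofmann also state a version designed for generalized Pareto processes, in which the assumptions concern the upper tail only. It reduces to the case above by truncation.

\begin{theorem}[{Falk and Hofmann \cite[Theorem 3.5]{falh12}}]\label{thm:tail}
Let $\bfY$ be a process whose marginal df $F_t$ all agree on some interval $[x_0,\infty)$ with a continuous function $F$, where $F(x_0)<1$. Put $U_t:=F_t(Y_t)$. Assume that $\max(c_0,\bfU)$ is a.s.\ continuous for some $c_0<1$, and that \eqref{eqn:doa} holds for a standard MSP $\bfeta$ with
\[
P(\eta_{t_i}\le x_i,\ 1\le i\le d)=\exp\Bigl(-E\Bigl(\max_{1\le i\le d}\abs{x_i}Z_{t_i}\Bigr)\Bigr)
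\]
for all $d\in\N$, $t_i\in[0,1]$ and $x_i\le0$. Here $\bfZ\ge0$ is bounded and a.s.\ continuous with $E(Z_t)=1$. Then the conclusion of Theorem \ref{thm:main} holds with $m=E(\max_tZ_t)$.
\end{theorem}

\begin{proof}
By \eqref{eqn:grid} and dominated convergence,
\[
P(\bfeta\le-1)=\lim_{n\to\infty}\exp\Bigl(-E\Bigl(\max_{t\in T_n}Z_t\Bigr)\Bigr)=e^{-m},
\]
which is \eqref{eqn:m}. Choose $c_1$ with $\max(c_0,F(x_0))<c_1<1$ and put $\bfY':=\max(c_1,\bfU)$. This process is a.s.\ continuous, and $P(Y'_t\le c)=c$ for $c\in[c_1,1]$ because $F$ is continuous on $[x_0,\infty)$. It is therefore its own copula process, and it inherits \eqref{eqn:doa} from $\bfU$. By Remark \ref{rem:used}, the conclusion of Theorem \ref{thm:main} holds for $\bfY'$.

If $c:=F(s)\in(c_1,1)$, then
\[
\set{t:\,Y'_t>c}\subset\set{t:\,Y_t>s}\subset\set{t:\,Y'_t\ge c}.
\]
For each $n\le\infty$ both outer sets have expected $\mu_n$-measure $1-c$, so they a.s.\ differ by a $\mu_n$-null set. Hence $S_n(s)=\mu_n\set{t:\,Y'_t>c}$ a.s. The assertion follows, as $c\nearrow1$ for $s\nearrow\omega(F)$.
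\end{proof}

\section{The Joint Limit}\label{sec:joint}

The argument for \eqref{eqn:sandwich} works equally well with a compact interval $I\subset[0,1]$ in place of $T_n$. It gives
\begin{equation}\label{eqn:interval}
\lim_{s\nearrow\omega(F)}\frac{P(\max_{t\in I}Y_t>s)}{1-F(s)}=m(I):=-\log P\Bigl(\max_{t\in I}\eta_t\le-1\Bigr).
\end{equation}
This yields the following complement, which is not contained in \cite{falh12}.

\begin{prop}
In the setting of Theorem \ref{thm:main}, $FI_n(s)/n\to1/m$ as $n\to\infty$ and $s\nearrow\omega(F)$ simultaneously, at arbitrary rates.
\end{prop}

\begin{proof}
Fix $N\in\N$ and $0<\delta<1/N$, and put $I_i:=[i/N-\delta,i/N]$ for $1\le i\le N$. If $n\ge1/\delta$, each $I_i$ contains a point $t_i\in T_n$. A path that exceeds $s$ somewhere on $T_N$ but nowhere on $T_n$ must, for some $i$, exceed $s$ on $I_i$ but not at $t_i$. Therefore
\[
p_N(\bfY,s)-\sum_{i=1}^N\Bigl(P\Bigl(\max_{t\in I_i}Y_t>s\Bigr)-(1-F(s))\Bigr)\le p_n(\bfY,s)\le p_\infty(\bfY,s).
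\]
The bounds do not depend on $n$. By \eqref{eqn:sandwich} and \eqref{eqn:interval}, every joint limit point of $p_n(\bfY,s)/(1-F(s))$ lies between $m_N-\sum_{i=1}^N(m(I_i)-1)$ and $m$. As $\delta\downarrow0$ we have $m(I_i)\to1$, since $\bfeta$ has continuous paths and standard negative exponential margins. Now let $N\to\infty$ and use $m_N\to m$ and \eqref{eqn:ratio}.
\end{proof}

\section{The Norming Functions}\label{sec:norming}

For a general process, the definition of the functional domain of attraction in \cite{aulfh13,falh12} admits arbitrary continuous norming functions $a_k>0$ and $b_k$. One may ask whether \eqref{eqn:doa} can accordingly be relaxed to
\begin{equation}\label{eqn:free}
\lim_{k\to\infty}P\left(\frac{\bfU-b_k}{a_k}\le f\right)^k=P(\bfeta\le f),\qquad f\in\barE.
\end{equation}
The next example shows that the theorem would then be false. Its hypothesis thus has to be read as \eqref{eqn:doa}, which is also how it is used in the proof in \cite{falh12}.

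\begin{exam}
Let $L$ and $\Theta$ be independent, with $P(L=2^{-j})=2^{-j}$ for $j\in\N$ and $\Theta$ uniform on $(0,1)$. With $\varphi(x):=2\operatorname{dist}(x,\mathbb Z)$ put
\[
X_t:=L+L\,\varphi\bigl(\Theta+\min(2,\max(1,t/L))\bigr),\qquad t\in[0,1].
\]
Given $L$, the variable $X_t$ is uniform on $[L,2L]$, so unconditionally it is uniform on $(0,1)$. Each path is continuous, takes values in $[L,2L]$, attains the value $L$, and equals $X_0$ for $t\notin(L,2L)$.

Take $\bfY=\bfU:=1-\bfX$. For $2^{-j}<1-s\le2^{1-j}$, equation \eqref{eqn:ratio} gives
\[
E(S(s)\mid S(s)>0)=\frac{1-s}{P(L<1-s)}=2^{j-1}(1-s).
\]
This runs through $(1/2,1]$ for every $j$, and so it has no limit as $s\nearrow1$.

Nevertheless \eqref{eqn:free} holds with $a_k:=1/k$ and $b_k:=1+h_k$, where
\[
h_k(t):=\max\bigl(0,\min(t,2k^{-1/2}-t)\bigr).
\]
Indeed, the complement of the event in \eqref{eqn:free} is
\[
A_k:=\set{X_t+h_k(t)<\abs{f(t)}/k\ \text{ for some }t\in[0,1]}.
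\]
For fixed $t$ and all large $k$ we have $h_k(t)=0$, and thus $P(A_k)\ge\abs{f(t)}/k$. For an upper bound let $k\ge4\norm f_\infty^2$. If $t\notin(L,2L)$, then $X_t+h_k(t)\ge X_0$. If $t\in(L,2L)$ and $t\le k^{-1/2}$, then $X_t+h_k(t)\ge L+t>X_0$. If $t\in(L,2L)$ and $t>k^{-1/2}$, then $X_t>t/2>\norm f_\infty/k$. Hence $A_k\subset\set{X_0<\norm f_\infty/k}$.

The two bounds give $kP(A_k)\to\norm f_\infty$, so the limit in \eqref{eqn:free} is $\exp(-\norm f_\infty)$. This equals $P(\bfeta\le f)$ for the standard MSP with constant paths.
\end{exam}

\end{document}
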